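\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem~1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\D{\mathcal{D}}
\def\sli{\mathcal{P}}
\def\A{\mathcal{A}}
\def\h{\mathcal{H}}
\def\F{\mathcal{F}}
\def\V{\mathcal{V}}
\def\kk{\mathbf{k}}
\def\bi{\mathbf{i}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\XX{\mathbb{X}}
\def\NQ{N_{\mathbb{Q}}}
\def\ep{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Cone{\operatorname{Cone}}
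\def\gldim{\operatorname{gldim}}
\def\gd{\operatorname{Gd}}
\def\coh{\operatorname{coh}}
\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Global dimension one]{Triangulated categories of global dimension one: classification and a gap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be a connected Ext-finite triangulated category with a Serre functor, whose numerical Grothendieck group has rank $n$. We prove that if $\D$ has a numerical stability condition with $\gldim\sigma\le1+\frac{1}{20(n+1)}$, then $\D$ has a hereditary heart. The order $1/n$ is optimal.

This solves the classification problem for categories of global dimension one. The algebraic ones are exactly the derived categories of non-Dynkin acyclic quivers and of weighted projective curves. Moreover, in each rank the global dimension has a gap above $1$.

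\vskip .3cm
{\parindent=0pt \it Key words:}
global dimension function, stability conditions, hereditary categories, noncommutative curves
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Dimension via stability conditions}
The global dimension $\gldim\sigma$ of a Bridgeland stability condition is the supremum of the phase differences of nonzero morphisms between semistable objects \cite{IQ,Q1}. Qiu proposed its infimum $\gd\D$ over all $\sigma$ as the dimension of a triangulated category $\D$. For a smooth complex projective variety this recovers the usual dimension \cite{WZ}. In general it need not be an integer.

The range $\gd\D<1$ is understood. Kikuta--Ouchi--Takahashi \cite{KOT} showed that the smooth proper categories in this range come from Dynkin quivers, and Qiu \cite[\S3]{Q2} weakened their hypotheses. This is a triangulated version of Gabriel's theorem.

\subsection{The problem in dimension one}
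The next case, $\gd\D=1$, is posed as a problem by Otani \cite{O}. It contains all non-Dynkin acyclic quivers \cite{Q1}, all smooth projective curves \cite{KOT} and all orbifold curves \cite{O,BGR}. The question is whether it contains anything else.

If some $\sigma$ has $\gldim\sigma\le1$, then its heart is hereditary. One can then apply van Roosmalen's classification \cite{vR}, which builds on \cite{H,RV}. But the infimum need not be attained, as curves of genus at least two show. Furthermore, there are non-hereditary categories with $\gldim\sigma$ arbitrarily close to $1$, namely the graded affine type $A$ quivers of \cite{Q2}.

The closest earlier result is due to Sung \cite{S}. In characteristic zero, he considers connected admissible subcategories of derived categories of smooth projective varieties that have \emph{no exceptional objects}. He shows that such a category is the derived category of a curve if it has a numerical stability condition with discrete central charge and $\gldim\sigma<6/5$. By the examples above, no absolute threshold exists once exceptional objects are allowed.

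\subsection{Main results}
We show that there is a threshold depending only on the rank.

\begin{thm}
Let $\D$ be a connected Ext-finite triangulated category over an algebraically closed field $\kk$, with a Serre functor and with numerical Grothendieck group $\ZZ^n$. Stability conditions are numerical and satisfy the support property.
\begin{itemize}
\item If $\gldim\sigma\le1+\frac{1}{20(n+1)}$ for some $\sigma$, then $\D$ has a bounded t-structure with hereditary heart (Theorem~\ref{thm:main}).
\item If moreover $\D$ is algebraic, then it is the derived category of an acyclic quiver or of a weighted projective curve (Theorem~\ref{thm:class}).
\item For algebraic $\D$, we have $\gd\D=1$ if and only if $\D$ is the derived category of a non-Dynkin acyclic quiver or of a weighted projective curve. If $\gd\D>1$, then $\gd\D\ge1+\frac{1}{20(n+1)}$ (Corollary~\ref{cor:gap}).
\item For every $n\ge3$, the first statement fails with $1+\frac1{n-1}$ as the threshold (Example~\ref{ex:A}).
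\end{itemize}
\end{thm}

In particular, among finite dimensional algebras of finite global dimension, the condition $\gd\le1$ characterizes the piecewise hereditary ones (Corollary~\ref{cor:alg}). We have not tried to optimize the constant $20$.

The proof follows the phases of objects under the Auslander--Reiten translation $\tau$. If $\gldim\sigma\le1+\ep$, then $\tau$ raises phases by at most $\ep$. We have to prevent these small increases from accumulating. In Section~\ref{sec:HN} we bound the number of Harder--Narasimhan factors of an indecomposable object. In Section~\ref{sec:bounded} we use an object of least mass to show that phases are bounded above along forward $\tau$-orbits. In Section~\ref{sec:heart} a rank count produces a phase $\theta$ such that orbits starting below $\theta$ stay uniformly below $\theta+1$. The hereditary heart is then a tilt of $\sli(\theta,\theta+1]$.

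\section{Preliminaries}\label{sec:pre}
\subsection{The Euler form}\label{sec:setting}
Throughout, $\kk$ is algebraically closed and $\D$ is an essentially small $\kk$-linear triangulated category. Write $\Hom^p(X,Y)=\Hom(X,Y[p])$. We assume the following.
\begin{itemize}
\item $\D$ is \emph{Ext-finite}: $\Hom^\bullet(X,Y)=\bigoplus_p\Hom^p(X,Y)$ is finite dimensional. So every object is a finite direct sum of indecomposables.
\item $\D$ is \emph{connected}: it is nonzero and is not a direct sum of two nonzero triangulated subcategories.
\item $\D$ has a Serre functor $\mathbb{S}$. We put $\tau=\mathbb{S}[-1]$.
\item The quotient $N(\D)$ of $K(\D)$ by the radical of the Euler form $\chi$ is isomorphic to $\ZZ^n$. We put $\NQ=N(\D)\otimes\mathbb{Q}$.
\end{itemize}
Serre duality gives
\begin{equation}\label{eq:serre}
\Hom^p(X,Y)\cong\Hom^{1-p}(Y,\tau X)^*,\qquad \chi(X,Y)=-\chi(Y,\tau X).
\end{equation}
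Let $\<X\>\subset\NQ$ be the span of the classes of $\tau^iX$, $i\in\ZZ$.

\begin{lemma}\label{lem:rec}
Let $X,Y\in\D$.
\begin{itemize}
\item[(a)] Any $n$ consecutive classes $[\tau^iX]$ span $\<X\>$. Hence, if $\chi(\tau^iX,Y)=0$ for $n$ consecutive $i$, then $\<X\>$ and $\<Y\>$ are orthogonal in both orders.
\item[(b)] If $\chi$ has rank $d\ge1$ on $\<X\>\times\<Y\>$, then $\chi(\tau^iX,Y)$ cannot vanish for $d$ consecutive $i$.
\end{itemize}
\end{lemma}
\begin{proof}
A cyclic $\mathbb{Q}[\tau^{\pm1}]$-module of dimension $d$ is spanned by any $d$ consecutive translates of a generator. For (a), apply this to $\<X\>$ and use \eqref{eq:serre}. For (b), apply it to $\<X\>$ modulo the left kernel of the pairing with $\<Y\>$.
\end{proof}

\subsection{The global dimension function}
A \emph{stability condition} $\sigma=(Z,\sli)$ is meant in the sense of \cite{B}, with $Z$ defined on $N(\D)$ and with the support property: $\|[E]\|\le c\,|Z(E)|$ for a constant $c$ and all semistable $E$. The \emph{mass} of an object is the sum of $|Z(E)|$ over its Harder--Narasimhan (HN) factors $E$. By the support property, objects of bounded mass have only finitely many classes, and each $\sli(\phi)$ is a length category.

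For $X\ne0$, let $\phi^+(X)$ and $\phi^-(X)$ be the phases of its first and last HN factors. Its \emph{width} is $w(X)=\phi^+(X)-\phi^-(X)$. If $w(X)<1$, then $Z(X)\neq0$, so $[X]\ne0$ in $N(\D)$. For an interval $I$, the subcategory $\sli(I)$ consists of the objects whose HN phases lie in $I$. The \emph{truncation} $X_I$ is the subquotient of the HN filtration formed by the factors with phases in $I$.

\begin{definition}[\cite{IQ,Q1}]
The global dimensions of $\sigma$ and of $\D$ are
\[
\gldim\sigma=\sup\{\phi_2-\phi_1\mid\Hom(\sli(\phi_1),\sli(\phi_2))\ne0\},\qquad
\gd\D=\inf_\sigma\gldim\sigma .
\]
\end{definition}

From now until Theorem~\ref{thm:main}, we fix $\sigma$ with
\begin{equation}\label{eq:standing}
\gldim\sigma\le1+\ep,\qquad\text{where }\ \ep=\frac1{20(n+1)}.
\end{equation}
Put $u=n\ep$, so that $\ep\le u<1/20$. Passing to HN factors, we see that
\begin{equation}\label{eq:hom}
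\Hom(X,Y)\ne0\quad\Longrightarrow\quad
\phi^-(X)\le\phi^+(Y)\ \text{ and }\ \phi^-(Y)\le\phi^+(X)+1+\ep .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $X,Y$ be nonzero objects.
\begin{itemize}
\item[(a)] $\phi^\pm(\tau X)\le\phi^\pm(X)+\ep$.
\item[(b)] If $X,Y\in\sli[s,s']$ and $s'-s<1-\ep$, then $\Hom^p(X,Y)=0$ for $p\ne0,1$.
\item[(c)] If $\phi^+(X)+\ep<\phi^-(Y)$ and $\phi^+(Y)<\phi^-(X)+1$, then $\chi(X,Y)=\dim\Hom(X,Y)$.
\item[(d)] If $\phi^+(Y)<\phi^-(X)$, and $\phi^+(\tau^jX)+\ep<\phi^-(\tau^jY)$ for some $j$, then $\Hom^\bullet(X,Y)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $E$ is the first HN factor of $\tau X$, then $\Hom^1(X,E)\ne0$ by \eqref{eq:serre}. If $E$ is the last HN factor of $X$, then $\Hom^1(E,\tau X)\ne0$. Now \eqref{eq:hom} gives (a). Parts (b) and (c) are immediate from \eqref{eq:hom}. In (d), the first inequality excludes degrees $p\le0$ and the second excludes $p\ge1$.
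\end{proof}

\subsection{Hereditary categories}
The heart $\A$ of a bounded t-structure is \emph{hereditary} if $\Hom^p(\A,\A)=0$ for $p\ge2$. Every indecomposable object of $\D$ then lies in a shift of $\A$. If $\D$ is algebraic, there is a triangle equivalence $\D\cong\D^b(\A)$; see \cite{CR}.

A \emph{weighted projective curve} $\XX$ is a smooth projective curve with a sheaf of hereditary orders, and $\coh\XX$ is the category of coherent modules over that order. In characteristic zero these are the categories of coherent sheaves on projective orbifold curves. A \emph{tube} is the category of finite dimensional nilpotent representations of an oriented cycle.

\begin{theorem}[van Roosmalen \cite{vR}]\label{thm:vR}
Let $\A$ be a nonzero indecomposable Ext-finite hereditary abelian category over $\kk$, with Serre duality and with finitely generated numerical Grothendieck group. Then $\A$ is derived equivalent to a tube, to $\mod\kk Q$ for a finite acyclic quiver $Q$, or to $\coh\XX$ for a weighted projective curve $\XX$.
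\end{theorem}

\section{Harder--Narasimhan filtrations of indecomposables}\label{sec:HN}
\subsection{The number of factors}
Put $e(X)=\dim\Hom^1(X,X)$, and call $X$ \emph{rigid} if $e(X)=0$. A \emph{cut} of $X$ is a triangle
\[
T\xrightarrow{\ \iota\ }X\xrightarrow{\ \pi\ }R\xrightarrow{\ \delta\ }T[1]
\]
with $\Hom(T,R)=0$, and with $T\in\sli(\ge t)$ and $R\in\sli(\le t)$ for some $t$. For example, $X_{>t}\to X\to X_{\le t}$ is a cut. The following is a form of the well-known weak Mukai lemma (cf. \cite{BB,S}).

\begin{lemma}\label{lem:mukai}
For any cut, $e(T)+e(R)\le e(X)$. If $T,R\in\sli[s,s']$ with $s'-s<1-\ep$, then
\[
e(T)+e(R)+\dim\Hom^1(T,R)\le e(X).
\]
\end{lemma}
\begin{proof}
Define $\rho\colon\Hom^1(X,X)\to\Hom^1(T,R)$ by $\rho(\xi)=\pi[1]\,\xi\,\iota$. By \eqref{eq:hom} we have $\Hom^2(R,T)=0$. So for any $\alpha\in\Hom^1(T,T)$ and $\beta\in\Hom^1(R,R)$, axiom (TR3) gives $\xi$ with
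\[
\xi\iota=\iota[1]\alpha,\qquad \pi[1]\xi=\beta\pi .
\]
Such a $\xi$ lies in $\ker\rho$. It determines $\alpha$ and $\beta$, because $\Hom(T,R)=0$. Thus $\dim\ker\rho\ge e(T)+e(R)$. Under the extra hypothesis, $\Hom^2(R,X)=0=\Hom^2(T,T)$, so $\rho$ is surjective.
\end{proof}

In particular, truncations of rigid objects are rigid.

\begin{proposition}\label{pp:length}
Let $X$ be indecomposable.
\begin{itemize}
\item[(a)] Consecutive HN phases of $X$ differ by at most $\ep$.
\item[(b)] A rigid truncation of $X$ has at most $n$ HN factors.
\item[(c)] $X$ has at most $(n+1)e(X)+n$ HN factors.
\end{itemize}
\end{proposition}
\begin{proof}
If $X_{>t}$ and $X_{\le t}$ are nonzero, then so is the morphism $X_{\le t}\to X_{>t}[1]$. So (a) follows from \eqref{eq:hom}.

Suppose (b) fails. Then some rigid truncation has exactly $n+1$ factors $E_0,\dots,E_n$, listed by decreasing phase. Its width is at most $n\ep<1-\ep$, so Lemma~\ref{lem:basic}(b) applies to any two of its truncations. For $i\le j$, let $Y$ be the truncation with factors $E_i,\dots,E_j$. As $\Hom^2$ vanishes, both maps
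\[
0=\Hom^1(Y,Y)\longrightarrow\Hom^1(E_i,Y)\longrightarrow\Hom^1(E_i,E_j)
\]
are surjective. Hence $\chi(E_i,E_j)=0$ for $i<j$, and $\chi(E_i,E_i)>0$. The matrix $(\chi(E_i,E_j))$ is therefore invertible of size $n+1$, which is impossible.

For (c), divide the factors into groups of $n+1$ consecutive ones and a remainder of at most $n$. By (b) and Lemma~\ref{lem:mukai}, there are at most $e(X)$ full groups.
\end{proof}

Let $S$ be a stable subobject of the first HN factor of $X$. Let $T$ be the largest subobject of that factor which is an iterated extension of copies of $S$. Then $T\to X\to R$ is a cut, which we call the \emph{cut along $S$}.

\begin{lemma}\label{lem:stable}
Let $X$ be indecomposable. Let $S$ be a stable subobject of its first HN factor, or a stable quotient of its last HN factor. Then $e(S)\le e(X)$. If equality holds, then $w(X)\le u$; in the subobject case, $\chi(S,X)$ is then a positive multiple of $1-e(S)$.
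\end{lemma}
\begin{proof}
By duality it suffices to treat the subobject case. Take the cut along $S$ and write $[T]=m[S]$. We have $\chi(T,T)=m^2(1-e(S))$, that is,
\[
e(T)=\dim\End(T)+m^2(e(S)-1).
\]
So $e(T)\ge e(S)$, the case $e(S)=0$ being trivial. Lemma~\ref{lem:mukai} gives $e(S)\le e(X)$.

Suppose equality holds. Then $R$ is rigid, and hence so is its truncation $X_{<\phi^+(X)}$. By Proposition~\ref{pp:length}, $X$ has at most $n+1$ factors and $w(X)\le u$. The second part of Lemma~\ref{lem:mukai} now gives $\Hom^1(T,R)=0$. Thus $\chi(T,R)=0$ and $\chi(S,X)=m(1-e(S))$.
\end{proof}

\subsection{Narrow objects}
\begin{definition}
An indecomposable object $X$ is \emph{narrow} if $w(\tau^iX)\le2u$ for all $i\in\ZZ$.
\end{definition}

By Proposition~\ref{pp:length}, every indecomposable object with $e(X)\le1$ is narrow.

\begin{lemma}\label{lem:narrow}
The classes of narrow objects span $\NQ$.
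\end{lemma}
\begin{proof}
Their span is $\tau$-invariant. We show by induction on $e(X)$ that it contains $[X]$. We may assume that $X$ is indecomposable and not narrow. Then some $\tau^iX$ has at least $2n+2$ HN factors. Cut it into two truncations with at least $n+1$ factors each. Neither is rigid, by Proposition~\ref{pp:length}(b). So both have smaller $e$ than $X$, by Lemma~\ref{lem:mukai}.
\end{proof}

\begin{lemma}\label{lem:pass}
Let $X$ be narrow, $s\in\RR$ and $r\in\ZZ_{>0}$. Suppose that $\phi^-(\tau^aX)<s$ and $\phi^-(\tau^bX)\ge s+r\ep$ for some $a<b$. Then $\tau^iX\in\sli[s,s+r\ep+2u]$ for $r$ consecutive integers $i$.
\end{lemma}
\begin{proof}
Let $c<b$ be the largest index with $\phi^-(\tau^cX)<s$. By Lemma~\ref{lem:basic}(a),
\[
s\le\phi^-(\tau^iX)<s+(i-c)\ep\qquad\text{for }c<i\le b .
\]
Taking $i=b$ gives $b-c>r$. So $i=c+1,\dots,c+r$ work.
\end{proof}

\section{Boundedness of orbits}\label{sec:bounded}
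Put $\eta=(4n+3)\ep$, so that $\eta<1/5$.

\subsection{Objects of least mass}
By the support property, there is a semistable object $Y$ of least mass. The $\CC$-action preserves $\gldim$, so we may assume that $Y\in\sli(0)$ and $Z(Y)=1$.

\begin{lemma}\label{lem:light}
Let $Y'\in\sli[-\eta,\eta]$. The cone of a nonzero morphism $Y\to Y'$ lies in $\sli(\le2\eta)$. The cone of a nonzero morphism $Y'\to Y$ lies in $\sli(\ge1-2\eta)$.
\end{lemma}
\begin{proof}
The two statements are dual. Let $f\colon Y\to Y'$ be nonzero. Put $C=\Cone(f)$ and $C'=C_{>2\eta}\in\sli(2\eta,1]$. By the octahedral axiom, $f$ factors through an object $I$ that fits into triangles
\[
Y\to I\to C'\to Y[1],\qquad I\to Y'\to C_{\le2\eta}\to I[1].
\]
Thus $0\ne I\in\sli[0,\eta]$ and $Z(I)=1+Z(C')$.

Let $\lambda(z)=\Im(e^{-\bi\pi\eta}z)$. Since $\lambda(Z(I))\le0$, we have $\lambda(Z(C'))\le\sin\pi\eta$. An HN factor of $C'$ has mass $m\ge1$ and phase $\phi\in(2\eta,1]$. Its contribution to $\lambda(Z(C'))$ is
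\[
m\sin\pi(\phi-\eta)\ge\sin\pi\eta,
\]
with equality only when $m=\phi=1$. So if $C'\ne0$, then $Z(C')=-1$ and $Z(I)=0$. This is impossible, as $w(I)<1$.
\end{proof}

\subsection{Forward orbits}
\begin{proposition}\label{pp:bounded}
For every nonzero $X$ we have $\sup_{k\ge0}\phi^+(\tau^kX)<\infty$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pp:length}, the width is bounded along the $\tau$-orbit of any indecomposable object. So if $X,X'$ are indecomposable and $\Hom^\bullet(X,X')\ne0$, then $\phi^+(\tau^kX)-\phi^+(\tau^kX')$ is bounded, by \eqref{eq:hom}. As $\D$ is connected, the claim either holds for all indecomposables or fails for all of them. Suppose that it fails for all of them.

\smallskip
\emph{Step 1. For $|j|\le n+1$ and $a\le b$, we have $\tau^j\sli[a,b]\subset\sli[a-\eta,b+\eta]$.}

Fix $s\in\RR$. Lemma~\ref{lem:pass} applies, with $r=2n+1$, to a suitable shift of any narrow object. So by Lemmas~\ref{lem:rec}(a) and~\ref{lem:narrow}, $\NQ$ is spanned by classes of objects $G$ with
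\begin{equation}\label{eq:probe}
\tau^iG\in\sli[s,s+(4n+1)\ep]\qquad\text{for }0\le i\le n+1 .
\end{equation}
Let $X\ne0$ and $0\le j\le n+1$. Let $E$ be the last HN factor of $\tau^jX$, and take $s=\phi(E)+2\ep$. Since $[E]\ne0$, some $G$ as in \eqref{eq:probe} has $\chi(E,\tau^jG)\ne0$. By Lemma~\ref{lem:basic}(c), $\Hom(E,\tau^jG)\ne0$. This space injects into $\Hom(\tau^jX,\tau^jG)$, because $(\tau^jX)_{>\phi(E)}[1]$ has no nonzero morphism to $\tau^jG$. Hence $\Hom(X,G)\ne0$, and $\phi^-(X)\le\phi^+(G)\le\phi(E)+\eta$. Thus
\begin{equation}\label{eq:nodrop}
\phi^-(\tau^jX)\ge\phi^-(X)-\eta .
\end{equation}
By Lemma~\ref{lem:basic}(a), this also holds for $-n-1\le j<0$.

Now let $|j|\le n+1$ and let $E'$ be the first HN factor of $\tau^jX$. Then $\Hom(\tau^{-j}E',X)\ne0$. So \eqref{eq:nodrop} gives $\phi(E')-\eta\le\phi^+(X)$, which completes Step 1.

\smallskip
\emph{Step 2. There is a nonzero morphism $f\colon Y\to\tau^jY$ with $0<|j|\le n+1$.}

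Put $h_j=\dim\Hom(Y,\tau^jY)$. By Step 1, Lemma~\ref{lem:basic}(b) and \eqref{eq:serre},
\[
\chi(\tau^aY,\tau^bY)=h_{b-a}-h_{a-b+1}\qquad\text{for }0\le a,b\le n .
\]
If there were no such $f$, this matrix would be triangular with diagonal entries $h_0>0$. That is impossible, as it has size $n+1$.

\smallskip
\emph{Step 3.} Let $C=\Cone(f)$. By Step 1, Lemma~\ref{lem:light} applies both to $f$ and to $\tau^{-j}f\colon\tau^{-j}Y\to Y$. It gives
\[
C\in\sli(\le2\eta),\qquad \tau^{-j}C\in\sli(\ge1-2\eta).
\]
Step 1 also gives $\tau^{-j}C\in\sli(\le3\eta)$. Since $5\eta<1$, we conclude that $C=0$. So $\tau^jY\cong Y$, and the orbit of $Y$ is bounded. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:summit}
The space $\NQ$ is spanned by classes of objects $G$ such that
\begin{equation}\label{eq:summit}
\phi^+(\tau^kG)\le\phi^-(G)+3u\qquad\text{for all }k\ge0 .
\end{equation}
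\end{corollary}
\begin{proof}
Let $X$ be narrow and put $y_i=\phi^+(\tau^iX)$. By Proposition~\ref{pp:bounded}, there is a $c$ with $y_i\le y_c+\ep$ for all $i\ge c$. For $0\le a<n$, Lemma~\ref{lem:basic}(a) gives $y_i\le y_{c-a}+u$ for all $i\ge c-a$. So each $\tau^{c-a}X$ satisfies \eqref{eq:summit}. Now apply Lemmas~\ref{lem:rec}(a) and~\ref{lem:narrow}.
\end{proof}

\section{Hereditary hearts}\label{sec:heart}
\subsection{General strategy}
For $\theta\in\RR$, define
\[
F(\theta)=\sup\{\phi^+(\tau^kX)\mid k\ge0,\ 0\ne X\in\sli(\le\theta)\}.
\]
We would like to intersect the $\tau$-translates of a co-aisle. In general such an intersection is not a co-aisle (cf. \cite{BPP}). The following condition ensures that it is.

\begin{proposition}\label{pp:tilt}
If $F(\theta)<\theta+1$ for some $\theta$, then a tilt of $\h=\sli(\theta,\theta+1]$ is a hereditary heart.
\end{proposition}
\begin{proof}
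Put $b=\max\{F(\theta),\theta\}<\theta+1$ and
\[
\V=\{X\mid \tau^kX\in\sli(\le b)\text{ for all }k\ge0\},\qquad \F=\V\cap\h .
\]
Then $\V$ is closed under extensions, $\tau\V\subset\V$, and $\sli(\le\theta)\subset\V\subset\sli(\le b)$. Since $\h[-1]\subset\V$, the class $\F$ is closed under subobjects in $\h$. For $X\in\V$, the triangle $X_{\le\theta}[-1]\to X_{>\theta}\to X$ shows that $X_{>\theta}\in\F$. So $\V$ is the extension closure of $\F$ and $\sli(\le\theta)$.

We claim that $\F$ is a torsion-free class in $\h$. The additive function $\lambda=\Im(e^{-\bi\pi\theta}Z)$ is nonnegative on $\h$ and positive on nonzero objects of $\F$. Let $0\ne X\in\h$. Any quotient $X'\in\F$ of $X$ satisfies $\lambda(X')\le\lambda(X)$. Its HN phases lie in $[\phi^-(X),b]$, a compact subset of $(\theta,\theta+1)$. So these quotients have bounded mass, and we can choose one with $\lambda(X')$ maximal.

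Let $K$ be the kernel of $X\to X'$. If $K$ had a nonzero quotient $K/K'\in\F$, then $X/K'$ would lie in $\F$ and have larger $\lambda$. Hence $\Hom(K,\F)=0$, which proves the claim.

Let $\mathcal{T}$ be the corresponding torsion class. By \cite{HRS}, the extension closure $\A$ of $\F[1]$ and $\mathcal{T}$ is the heart of a bounded t-structure. Our description of $\V$ shows that $\A[-1]\subset\V$, and that $\Hom(\A[q],\V)=0$ for $q\ge0$. For $X,X'\in\A$ and $p\ge2$, we have $\tau X[-1]\in\V$. Therefore
\[
\Hom^p(X,X')\cong\Hom(X'[p-2],\tau X[-1])^*=0.\qedhere
\]
\end{proof}

It remains to find such a $\theta$. If there is none, then orbits climb by almost a full period from every starting phase. We will show that there are too many such orbits for a lattice of rank $n$.

\subsection{Ascending pairs}
\begin{lemma}\label{lem:pair}
Suppose that $b<F(\theta)$. Then there are stable objects $A,B$ and an integer $k\ge0$ such that:
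\begin{itemize}
\item[(a)] $B$ is a subobject of the first HN factor of $\tau^kA$;
\item[(b)] $\phi(A)\le\theta$, $\phi^-(\tau^{-k}B)\le\theta$ and $b\le\phi(B)\le F(\theta)$;
\item[(c)] $w(\tau^kA)\le u$ and $w(\tau^{-k}B)\le u$;
\item[(d)] $\chi(B,\tau^kA)\ne0$ unless $e(B)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $k\ge0$ and $X\in\sli(\le\theta)$ with $\phi^+(\tau^kX)\ge b$. Some stable factor of $X$ satisfies the same inequality. Among all stable $A$ with $\phi(A)\le\theta$ and $\phi^+(\tau^kA)\ge b$, take one with $e(A)$ minimal. Choose a stable $B$ as in (a). Then $\Hom(\tau^{-k}B,A)\ne0$, and (b) follows.

Let $A'$ be a stable quotient of the last HN factor of $\tau^{-k}B$. Then $\phi(A')\le\theta$. Also $\Hom(B,\tau^kA')\ne0$, so $\phi^+(\tau^kA')\ge b$. Minimality and Lemma~\ref{lem:stable} give
\[
e(A)\le e(A')\le e(B)\le e(A).
\]
So (c) and (d) follow from the equality case of that lemma.
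\end{proof}

\begin{corollary}\label{cor:coarse}
For all $\theta$ we have $F(\theta)\le\theta+1+5u$.
\end{corollary}
\begin{proof}
Let $b<F(\theta)$, and take $A$ and $k$ from Lemma~\ref{lem:pair}. Since $[A]\ne0$, Corollary~\ref{cor:summit} provides, after a shift, an object $G$ satisfying \eqref{eq:summit} and $\Hom(G,A)\ne0$. Then $\phi^-(G)\le\theta$. By \eqref{eq:hom},
\[
b-u\le\phi^-(\tau^kA)\le\phi^+(\tau^kG)+1+\ep\le\theta+3u+1+\ep.\qedhere
\]
\end{proof}

\subsection{The isotropic case}
We now treat the exception in Lemma~\ref{lem:pair}(d). The cone of a morphism $B\to\tau B$, used below, also plays a role in \cite{vR,S,HKP}.

\begin{lemma}\label{lem:iso}
Let $B$ be stable with $e(B)=1$. Suppose that $\phi^-(\tau^{-k}B)\le\phi(B)-1+\ep$ for some $k\ge0$.
\begin{itemize}
\item[(a)] For every $t\in\RR$, there are $p\in\ZZ$ and a set $J$ of $n$ consecutive integers such that $\tau^iB[p]\in\sli[t+\frac14,t+\frac12+3u]$ for $i\in J$.
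\item[(b)] $\chi(B,\tau^iB)\ne0$ for some $i$.
\end{itemize}
\end{lemma}
\begin{proof}
The object $B$ is narrow. Lemma~\ref{lem:pass} applies, with $r=n$, to every $s$ in the interval $(\phi(B)-1+\ep,\phi(B)-u]$. This interval is longer than $3/4$, so it meets $[t+\frac14,t+\frac12]+\ZZ$. This proves (a).

Suppose that (b) fails. Put $B'=\tau B$ and $t=\phi^+(B')$, so that $B'\in\sli[t-2u,t]$.

\smallskip
\emph{Case 1: $B'$ is not stable.}
Take the cut $T\to B'\to R$ along a stable subobject $S$ of the first HN factor. Then $R\ne0$. Otherwise $B'$ would have a nonzero non-invertible endomorphism factoring through $S$, whereas $\End(B')=\kk$.

Let $E_1,\dots,E_r\in\sli[t-2u,t]$ be the indecomposable summands of $T$ and of $R$, with multiplicities. Then $r\ge2$, and $\sum_a e(E_a)\le1$ by Lemma~\ref{lem:mukai}. So all $E_a$ are narrow, and we may assume that $E_1$ is rigid.

Take $p$ and $J$ from (a). For $i\in J$, the numbers $\chi(E_a,\tau^iB[p])$ are nonnegative by Lemma~\ref{lem:basic}(c). Their sum over $a$ is $\chi(B',\tau^iB[p])=0$, so they all vanish. By Lemma~\ref{lem:rec}(a), each $\<E_a\>$ is orthogonal to $\<B\>$ in both orders.

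Each $E_a$ has a nonzero morphism to $B'$ or from $B'$. As the Euler pairing vanishes, Lemma~\ref{lem:basic}(b) gives a nonzero $\Hom^1$ in the same direction. By \eqref{eq:hom}, for every $j$ the intervals $[\phi^-,\phi^+]$ of $\tau^jE_a$ and of $\tau^jB'$ are at distance at most $\ep$. Since $E_a$ is narrow,
\[
\tau^{i-1}E_a[p]\in\sli[t+\tfrac14-3u,\ t+\tfrac12+6u]\qquad\text{for }i\in J .
\]
As $u<1/20$, Lemma~\ref{lem:basic}(c) gives $\chi(E_1,\tau^{i-1}E_a[p])\ge0$. The sum over $a$ is $\chi(E_1,\tau^iB[p])=0$. So $\chi(E_1,\tau^{i-1}E_1)=0$ for $i\in J$, and Lemma~\ref{lem:rec}(a) gives $\chi(E_1,E_1)=0$. But $E_1$ is rigid, so $\chi(E_1,E_1)=\dim\End(E_1)>0$, a contradiction.

\smallskip
\emph{Case 2: $B'$ is stable.}
By \eqref{eq:serre}, $\Hom^\bullet(B,B')$ is one-dimensional in degrees $0$ and $1$, and zero otherwise. Let $f\colon B\to B'$ be nonzero and put $C=\Cone(f)$. The hypothesis implies $B'\not\cong B$. Hence $\phi(B)<\phi(B')\le\phi(B)+\ep$ and $\Hom(B',B)=0$. Since $\chi(B',B)=0$, we get $\Hom^\bullet(B',B)=0$.

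Composition with $f$ is an isomorphism $\Hom^\bullet(B,B)\to\Hom^\bullet(B,B')$. In degree $1$ this is the nondegeneracy of the Serre pairing. So $\Hom^\bullet(B,C)=0$, and $\Hom^\bullet(C,B')=0$ by \eqref{eq:serre}. The triangle $B\to B'\to C\to B[1]$ now yields
\[
\Hom^\bullet(B',B')\cong\Hom^\bullet(B',C)\cong\Hom^\bullet(C,C)\cong\Hom^\bullet(C,B[1]).
\]
Thus $C$ is indecomposable with $e(C)=1$, and so $w(C)\le2u$. On the other hand, $\Hom(B',C[1])$ and $\Hom(C,B[2])$ are nonzero. By \eqref{eq:hom}, we get $\phi^-(C)\le\phi(B)+2\ep$ and $\phi^+(C)\ge\phi(B)+1-\ep$. Hence $w(C)\ge1-3\ep>2u$, a contradiction.
\end{proof}

\subsection{The rank count}
\begin{proposition}\label{pp:barrier}
There is a $\theta$ with $F(\theta)<\theta+1$.
\end{proposition}
\begin{proof}
Suppose that $F(\theta)\ge\theta+1$ for all $\theta$. By Corollary~\ref{cor:coarse}, $F$ is finite. For each $\theta$, choose $(A_\theta,B_\theta,k_\theta)$ as in Lemma~\ref{lem:pair} with $b=F(\theta)-\ep$. Let $d(\theta)\le n$ be the rank of $\chi$ on $\<A_\theta\>\times\<B_\theta\>$. We omit the subscript when $\theta$ is fixed. Lemma~\ref{lem:pair} gives
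\begin{equation}\label{eq:ends}
\phi^-(\tau^kA)\ge F(\theta)-\ep-u,\qquad \phi^+(\tau^{-k}B)\le\theta+u .
\end{equation}
Also $\theta+1-\ep\le\phi(B)\le\theta+k\ep$, so $k\ge n$.

\smallskip
\emph{Step 1. We have $d(\theta)\ge1$.}

By Lemma~\ref{lem:pair}(d) and \eqref{eq:serre}, we may assume that $e(B)=1$. Then Lemma~\ref{lem:iso} applies. Put $t=\phi(B)$ and consider the triangle
\begin{equation}\label{eq:BR}
B\to\tau^kA\to R\to B[1],\qquad R\in\sli[t-u,t].
\end{equation}
Take $p$ and $J$ from Lemma~\ref{lem:iso}(a). By Lemma~\ref{lem:basic}(c), both $\chi(B,\tau^iB[p])$ and $\chi(R,\tau^iB[p])$ are nonnegative for $i\in J$. The first is positive for some $i\in J$, by Lemmas~\ref{lem:iso}(b) and~\ref{lem:rec}(a). For this $i$ we have $\chi(\tau^kA,\tau^iB[p])>0$.

\smallskip
\emph{Step 2. We have $F(\theta)\le\theta+1+d(\theta)\ep$.}

The triangle \eqref{eq:BR} exists whatever $e(B)$ is, and $R\in\sli(\le F(\theta))$. So for $j\ge0$, Corollary~\ref{cor:coarse} gives
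\[
\phi^+(\tau^jB)\le\max\{F(\theta),\ F(F(\theta))-1\}\le F(\theta)+5u .
\]
Suppose the claim fails, and let $0\le i<d(\theta)$. Then
\[
\phi^+(\tau^iA)\le\theta+i\ep<F(\theta)-1-\ep\le\phi(B[-1]).
\]
After applying $\tau^{k-i}$ the order is reversed. Indeed, by \eqref{eq:ends} and $8u<1$,
\[
\phi^+(\tau^{k-i}B[-1])+\ep\le F(\theta)-1+6u<\phi^-(\tau^kA).
\]
Lemma~\ref{lem:basic}(d) gives $\chi(B,\tau^iA)=0$, that is, $\chi(\tau^{i-1}A,B)=0$. This holds for $d(\theta)$ consecutive $i$, which contradicts Step 1 and Lemma~\ref{lem:rec}(b).

\smallskip
\emph{Step 3. If $\theta'\le\theta+\frac12$ and $F(\theta')>F(\theta)+2\ep$, then $\chi(\<A_\theta\>,\<B_{\theta'}\>)=0$.}

Write $B'=B_{\theta'}$ and $k'=k_{\theta'}$, and let $0\le a<n$. By \eqref{eq:ends} and Lemma~\ref{lem:basic}(a),
\[
\phi^+(\tau^{-k'}B')\le\theta'+u<\theta+1-2u\le\phi^-(\tau^{k-a}A).
\]
After applying $\tau^{k'}$ the order is again reversed:
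\[
\phi^+(\tau^{k'+k-a}A)+\ep\le F(\theta)+\ep<F(\theta')-\ep\le\phi(B').
\]
The claim follows from Lemmas~\ref{lem:basic}(d) and~\ref{lem:rec}(a).

\smallskip
\emph{Step 4.} Define $\theta_0=0$ and $\theta_{r+1}=F(\theta_r)-1+3\ep$, and put $d_r=d(\theta_r)\ge1$. Our assumption and Step 2 give
\[
F(\theta_{r+1})\ge F(\theta_r)+3\ep,\qquad 0<\theta_{r+1}-\theta_r\le(d_r+3)\ep\le4d_r\ep .
\]
Let $m$ be minimal with $d_0+\dots+d_m>n$. Then $\theta_m\le4u<\frac12$. By Step 3,
\[
\chi(\<A_{\theta_r}\>,\<B_{\theta_{s}}\>)=0\qquad\text{for }0\le r<s\le m .
\]
So the pairing induced by $\chi$ between the external direct sums $\bigoplus_r\<A_{\theta_r}\>$ and $\bigoplus_r\<B_{\theta_r}\>$ is block triangular. Its diagonal blocks have ranks $d_0,\dots,d_m$, so its rank exceeds $n$. But it factors through $\NQ\times\NQ$, a contradiction.
\end{proof}

\subsection{Main result}
Let $\D$ be as in Section~\ref{sec:setting}. Propositions~\ref{pp:barrier} and~\ref{pp:tilt} together prove the following.

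\begin{theorem}\label{thm:main}
Suppose that $\sigma=(Z,\sli)$ satisfies $\gldim\sigma\le1+\frac1{20(n+1)}$. Then $\D$ has a hereditary heart, which is a tilt of $\sli(\theta,\theta+1]$ for some $\theta\in\RR$.
\end{theorem}

\begin{theorem}\label{thm:class}
If $\D$ is algebraic, the following are equivalent.
\begin{itemize}
\item[(a)] $\D$ has a stability condition with $\gldim\sigma\le1+\frac1{20(n+1)}$.
\item[(b)] $\D\cong\D^b(\mod\kk Q)$ for a finite connected acyclic quiver $Q$, or $\D\cong\D^b(\coh\XX)$ for a weighted projective curve $\XX$.
\item[(c)] $\D$ has stability conditions and $\gd\D\le1$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (a). By Theorems~\ref{thm:main} and~\ref{thm:vR}, to prove (b) we only need to exclude tubes. In a tube with $r$ simples, let $X$ be an indecomposable object of length $r$. Then $e(X)=1$, so $X$ is narrow and $[X]\ne0$ in $N(\D)$. But the class of $X$ is the sum of the classes of the simples, which lies in the radical of $\chi$. So tubes do not occur.

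The implication (b)$\Rightarrow$(c) is known \cite{Q1,KOT,O,BGR}; we recall the reason. For a quiver, give all simples the same central charge. Then $\gldim\sigma\le1$. For a curve, take slope stability $\sigma_t$ with $Z_t=-\deg+\bi t\operatorname{rank}$. The functor $\tau$ preserves semistability and adds a fixed constant to all finite slopes. So by \eqref{eq:serre}, $\gldim\sigma_t\le1+O(1/t)$ as $t\to\infty$.

The implication (c)$\Rightarrow$(a) is clear.
\end{proof}

\begin{corollary}\label{cor:gap}
Suppose that $\D$ is algebraic and has a stability condition. Then exactly one of the following holds.
\begin{itemize}
\item $\D$ is the derived category of a Dynkin quiver with Coxeter number $h$, and $\gd\D=1-2/h$.
\item $\D$ is the derived category of a non-Dynkin acyclic quiver or of a weighted projective curve, and $\gd\D=1$.
\item $\gd\D\ge1+\frac1{20(n+1)}$.
\end{itemize}
\end{corollary}
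\begin{proof}
If the last case does not hold, then Theorem~\ref{thm:class} applies. The values for quivers are computed in \cite{Q1}. For a curve we have $\gd\D\le1$. If $\gldim\sigma<1$, then the proof of Proposition~\ref{pp:length}(a) shows that every indecomposable object is semistable, and hence rigid. The simple sheaf at an unweighted point is not rigid, so $\gd\D=1$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Finite dimensional algebras}
Let $\Lambda$ be a connected finite dimensional algebra of finite global dimension with $n$ simple modules. Then $\D^b(\mod\Lambda)$ satisfies the assumptions of Section~\ref{sec:setting}, and its Grothendieck group is already numerical. Recall that $\Lambda$ is \emph{piecewise hereditary} if it is derived equivalent to a hereditary abelian category.

\begin{corollary}\label{cor:alg}
The algebra $\Lambda$ is piecewise hereditary if and only if $\gd\D^b(\mod\Lambda)\le1$. Otherwise, every stability condition on $\D^b(\mod\Lambda)$ has $\gldim\sigma>1+\frac1{20(n+1)}$.
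\end{corollary}
\begin{proof}
By \cite{H}, a piecewise hereditary algebra is derived equivalent to an acyclic quiver or to a weighted projective line. Now apply Theorem~\ref{thm:class}.
\end{proof}

\subsection{The size of the gap}
The next example is a graded affine type $A$ quiver of winding number one, as in \cite{Q2}. We check the required properties directly.

\begin{example}\label{ex:A}
Let $m=n-1\ge2$. Consider the acyclic graded quiver on vertices $0,\dots,m$ for which the only morphisms between distinct simple modules are
\[
\Hom^1(S_i,S_{i+1})=\kk\quad(0\le i\le m-2),\qquad
\Hom^1(S_0,S_m)=\kk,\qquad \Hom^2(S_{m-1},S_m)=\kk .
\]
Its perfect derived category $\D$ is connected, smooth and proper, with $N(\D)\cong\ZZ^n$. The simples generate a length heart. Choose central charges with
\[
\phi(S_i)=i/m\quad(i<m),\qquad \phi(S_m)=0 .
\]
Then $\Hom^1(S_i,S_j)=0$ whenever $\phi(S_i)>\phi(S_j)$. So the stable objects are the shifts of the simples, and
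\[
\gldim\sigma=1+\frac1m=1+\frac1{n-1}.
\]

Suppose that $\D$ has a hereditary heart $\A$. For indecomposable $E$, define $p(E)$ by $E\in\A[p(E)]$. Then $\Hom^q(E,E')\ne0$ implies $p(E')\le p(E)+1-q$. Let $X$ be the nonsplit extension $S_m\to X\to S_0$. It is indecomposable, with $\Hom^1(X,S_1)\ne0$ and $\Hom^2(S_{m-1},X)\ne0$. Hence
\[
p(X)\ge p(S_1)\ge\dots\ge p(S_{m-1})\ge p(X)+1,
\]
which is absurd. So the order $1/n$ in Theorem~\ref{thm:main} cannot be improved.
\end{example}

\subsection{Slicings}
\begin{remark}
The qualitative part of Theorem~\ref{thm:main} needs neither a central charge nor a Serre functor. Let $\D$ be connected and Ext-finite, with Euler form of finite rank $n$. Suppose that for every $\ep>0$ it has a slicing of global dimension at most $1+\ep$. The proof of Proposition~\ref{pp:length} applies as soon as $(n+1)\ep<1$. So the width of any fixed indecomposable object tends to $0$ with $\ep$.

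Consider a \emph{path}, that is, a sequence of indecomposables $X_0,\dots,X_r$ with $\Hom(X_{i-1},X_i)\ne0$ or $X_i=X_{i-1}[1]$ for each $i$. It satisfies $\phi^-(X_0)\le\phi^-(X_r)+\sum_i w(X_i)$. Letting $\ep\to0$, we see that there is no path from $X[1]$ to $X$. By \cite[Thm.~5.1]{CR}, a connected category with no such path is hereditary.
\end{remark}

\end{document}
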